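\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Restrictions of minimal singular metrics]
{On restrictions of minimal singular metrics to hypersurfaces with and without holomorphic tubular neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32J25; 32U05; 14C20.}
\keywords{minimal singular metrics, tubular neighborhoods, Hilbert modular surfaces.}

\begin{abstract}
Let $D$ be a smooth hypersurface with a holomorphic tubular neighborhood, and $L$ a line bundle such that $L-D$ is semi-positive.
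We show that every semi-positively curved singular metric of $L|_D$ extends to $L$, and we determine the minimal singularities of $L$ around $D$.
This removes both conditions on the normal bundle from a theorem of Koike.
When the normal bundle is negative, a holomorphic retraction onto $D$ is enough.
With no condition on the neighborhood the statement is false: we construct a threefold on which $L-D$ and $-D|_D$ are ample and $L|_D$ is nef, while the minimal singular metric of $L$ is infinite everywhere on $D$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the restriction of a minimal singular metric of a line bundle to a hypersurface.
The simplest consequence of our results is the following.

\begin{theorem}\label{simple}
Let $X$ be a smooth projective variety, $D\subset X$ a smooth irreducible hypersurface with a holomorphic tubular neighborhood, and $L$ a line bundle such that $L-D$ is semi-positive.
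Then every psh metric of $L|_D$ is the restriction of a psh metric of $L$.
In particular, a minimal singular metric $h_{\min}$ of $L$ satisfies $h_{\min}|_D\not\equiv\infty$ exactly when $L|_D$ is pseudo-effective, and then $h_{\min}|_D$ has minimal singularities.
\end{theorem}

We write line bundles additively.
A \emph{psh metric} is a singular Hermitian metric with plurisubharmonic local weights, and a line bundle is \emph{semi-positive} if it has a smooth psh metric.
A minimal singular metric is a psh metric whose weights dominate those of any other one up to a constant \cite{DPS01}.
A \emph{holomorphic tubular neighborhood} is an identification of a neighborhood of $D$ with a neighborhood of the zero section of $N=N_{D/X}$ which is the identity on $D$.
Koike \cite[Theorem 1.2]{K1} proved the last assertion of Theorem \ref{simple} under two more hypotheses: that $-D|_D$ is ample, and that $-K_D-D|_D$ is nef and big.

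For the general statement, let $X$ be a compact connected complex manifold and $D$ a smooth connected hypersurface. We consider the condition
\begin{itemize}
\item[$(*)$] $L$ has a psh metric whose weights are $-\infty$ on $D$ and locally bounded on $U\setminus D$, for some neighborhood $U$ of $D$.
\end{itemize}
It holds if $L-D$ is semi-positive, and also if $D$ is a connected component of the stable base locus of $L$.
Fix smooth metrics of $L$ and $\OO_X(D)$, with curvature forms $\theta$ and $\eta$, and let $s$ be the canonical section of $\OO_X(D)$.
Put $\theta_t=\theta-t\eta$ and
\[
V_\theta=\sup\{\psi\le 0\mid \psi\text{ is $\theta$-psh on }X\},\qquad
v_t=\sup\{\psi\le 0\mid \psi\text{ is $\theta_t|_D$-psh on }D\},
\]
with $\sup\emptyset=-\infty$. The function $V_\theta$ defines a minimal singular metric of $L$. Our main result is the next theorem.

\begin{theorem}\label{main}
Assume $(*)$, and assume that one of the following holds for some real number $a>0$.
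\begin{itemize}
\item[(a)] $D$ has a holomorphic tubular neighborhood, with projection $\pi$, and $L-aD$ is semi-positive near $D$.
\item[(b)] There is a holomorphic retraction $\pi$ of a neighborhood of $D$ onto $D$, and $(L-aD)|_D$ is positive.
\end{itemize}
Then every psh metric of $L|_D$ is the restriction of a psh metric of $L$. Moreover, on a neighborhood of $D$ and with the convention $0\cdot\log0=0$,
\begin{equation}\label{formula}
V_\theta=\sup_{0\le t\le a}\bigl(\pi^*v_t+t\log|s|^2\bigr)+O(1).
\end{equation}
\end{theorem}

Case (a) with $a=1$ gives Theorem \ref{simple}.
Case (b) applies, for instance, to any section with negative normal bundle of a fibration in curves.
Semi-positivity would not suffice in (b), as the ruled surface of \cite[Example 1.7]{DPS94} with $L=\OO_X(D)$ shows.
Formula \eqref{formula} was obtained in \cite{K1} when, in addition to the hypotheses made there, $(L-D)|_D$ is ample.
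Hosono and Koike \cite{HK} treated a base locus $Y$ of any codimension with a tubular neighborhood. They assume that $N_{Y/X}$ is a direct sum of negative line bundles $N_\lambda$, with $L|_Y-N_\lambda$ and $-K_Y-N_\lambda$ positive.
Corollary \ref{codim} below dispenses with the splitting, the negativity and the condition on $K_Y$.

For sufficiently regular metrics of a nef line bundle, nothing needs to be assumed about the neighborhood.

\begin{theorem}\label{holder}
Assume $(*)$, that $L|_D$ is nef, and that $(L-aD)|_D$ is positive for some $a>0$.
Then every psh metric $e^{-\varphi}$ of $L|_D$ for which $e^{\varphi}$ is H\"older continuous is the restriction of a psh metric of $L$.
If $L|_D$ is semi-positive, then $V_\theta$ is bounded near $D$.
\end{theorem}

In particular, the tubular neighborhood in Koike's theorem is superfluous on surfaces.
In that dimension Chen and Xiao \cite[Lemma 2.4 and Proposition 2.5]{CX} have recently constructed Lipschitz psh metrics when $(D^2)<0$ and $L|_D$ is flat; smooth ones need not exist \cite{K3}.
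One would like to delete the hypothesis on the neighborhood in every dimension. This is impossible, even for nef line bundles.

\begin{theorem}\label{counter}
There are smooth projective threefolds $X$, with a smooth irreducible surface $D$ and a line bundle $L$, of each of the following kinds.
\begin{enumerate}
\item $L-D$ is semi-positive, $-D|_D$ is ample, $-K_D-D|_D$ is nef and big, and $L|_D$ is big, but $h_{\min}|_D$ is not a minimal singular metric.
\item $L-D$ and $-D|_D$ are ample and $L|_D$ is nef, so that $L$ is nef and big, but $h_{\min}|_D\equiv\infty$.
\end{enumerate}
\end{theorem}

The first example satisfies all the hypotheses of \cite[Theorem 1.2]{K1} except the existence of a tubular neighborhood.
The second shows also that the regularity assumption in Theorem \ref{holder} cannot be omitted.
The example \cite[5.4]{BEGZ} discussed in \cite{HK}, and Qin's example of non-extension from a fiber of a family \cite{Q}, differ from these in that the normal bundle is not negative.
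We do not decide whether the tubular neighborhood can be dropped from Koike's theorem when $L|_D$ is nef and $-K_D-D|_D$ is nef and big at the same time, or when $-K_D-D|_D$ is ample.

In \cite{K1}, the conditions on $N$ serve to identify $L$ near $D$ with $\pi^*(L|_D)$ up to a flat line bundle. Such an identification does not exist in general.
We show instead that the difference can be absorbed on $\{|s|<c\ep\}$ by spending the fraction $\ep$ of the positivity of $L-aD$, and then we glue over $\ep=2^{-j}$.
The idea of gluing along shrinking neighborhoods with logarithmic barriers of small coefficient is used by Ning, Pang, Sun, Wang and Zhou \cite{NPSWZ}, who solve the extension problem of \cite{CGZ} for K\"ahler classes; see \cite{NWZ} for the earlier case of a retraction.
Their proof starts from smooth strictly psh approximations on the submanifold, which are not available when $L|_D$ is only pseudo-effective.

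In \S 2 we work on the total space of the normal bundle.
Theorems \ref{main} and \ref{holder} are proved in \S 3, and the examples of Theorem \ref{counter} are constructed in \S 4.

\section{The normal bundle case}

In this section $p\colon N\to D$ is a Hermitian line bundle with curvature $\eta$ over a compact connected complex manifold, and $\theta$ is a smooth closed real $(1,1)$-form on $D$.
We define $\theta_t$ and $v_t$ as above, and identify $D$ with the zero section.
With $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\overline\partial$ we have $dd^c\log|\xi|^2=[D]-p^*\eta$, where $\xi$ denotes a point of $N$.

\begin{proposition}\label{model}
Assume $\theta_a\ge0$. Every $p^*\theta$-psh function $\Psi$ defined near $D$ satisfies
\[
\Psi\le\sup_{0\le t\le a}\bigl(p^*v_t+t\log|\xi|^2\bigr)+C
\]
near $D$, for some constant $C$.
\end{proposition}

\begin{proof}
Let $\Psi$ be bounded above on $\{|\xi|<2r\}$.
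Replacing it by its maximum over rotations of the fibers, we may assume that it is rotation invariant.
The function $a\log|\xi|^2+C_1$ is $p^*\theta$-psh on $N$, and for large $C_1$ it exceeds $\Psi$ on $\{r\le|\xi|<2r\}$.
So the maximum of the two extends to a $p^*\theta$-psh function $F$ on $N$, equal to $a\log|\xi|^2+C_1$ for $|\xi|\ge r$.

Write $F=F(x,\tau)$ with $x=p(\xi)$ and $\tau=\log|\xi|^2$. It is finite and convex in $\tau\in\mathbb R$, with slopes in $[0,a]$. Hence
\[
F(x,\tau)=\max_{0\le t\le a}\bigl(\psi_t(x)+t\tau\bigr),\qquad
\psi_t(x)=\inf_{\tau\in\mathbb R}\bigl(F(x,\tau)-t\tau\bigr),
\]
and $F|_D=\psi_0$.
Kiselman's minimum principle \cite{Ki} says that, if a psh function on the product of a ball and $\mathbb C^*$ is rotation invariant in the last variable, then its infimum in that variable is psh or identically $-\infty$.
Since $F-t\log|\xi|^2$ is $p^*\theta_t$-psh on $N\setminus D$, the function $\psi_t$ is $\theta_t$-psh or identically $-\infty$.
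Also $\psi_t\le C:=\sup_xF(x,0)$. Thus $\psi_t\le v_t+C$.
\end{proof}

The next lemma takes the place of the vanishing theorem used in \cite{K1}.

\begin{lemma}\label{poisson}
Let $\beta\ge0$ be a smooth closed $(1,1)$-form on a neighborhood of $\{|\xi|\le1\}$, and put $\beta_0=p^*(\beta|_D)$.
There is a constant $K$ with the following property. For all $\ep\in(0,1]$ and $\nu\in[-1,1]$ there is a smooth function $g$ on $\{|\xi|<\ep/3\}$ such that
\[
\ep\beta_0+\nu(\beta-\beta_0)+dd^cg\ge0,\qquad |g|\le K\ep .
\]
\end{lemma}

\begin{proof}
Put $R=3/\ep$ and $P(\vartheta)=\ep+2\nu\sum_{n\ge1}R^{-n}\cos n\vartheta$. Since $2/(R-1)\le\ep$, we have $P\ge0$.
Over a small ball in $D$, write $\beta=dd^cb$ on a product domain containing the closed unit discs of the fibers. Put $b_0=p^*(b|_D)$ and
\[
Tb(\xi)=\frac1{2\pi}\int_0^{2\pi}b(Re^{\sqrt{-1}\vartheta}\xi)P(\vartheta)\,d\vartheta,\qquad
g=Tb-\ep b_0-\nu(b-b_0).
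\]
On a fiber with linear coordinate $w$ we have $T1=\ep$ and $Tw^n=\nu w^n$ for $n\ge1$.
So the expression defining $g$ vanishes on functions which are harmonic on the fibers.
Therefore $g$ does not depend on the choice of $b$, and it is globally defined.

The function $Tb$ is psh, because $b$ is psh and $P\ge0$. This is the first inequality.
For the second, take finitely many bounded Lipschitz potentials $b$. Then $|Tb-\ep b_0|\le2\ep\sup|b|$ and $b-b_0=O(|\xi|)=O(\ep)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{holder}}

A change of the smooth metrics alters both sides of \eqref{formula} by bounded functions, so we may normalize them.
In case (a), we identify a neighborhood of $D$ with a neighborhood of $\{|\xi|\le1\}\subset N$ and arrange that
\[
|s|=|\xi|,\qquad \eta=\pi^*(\eta|_D),\qquad \theta_a\ge0
\]
there.
In case (b), and in Theorem \ref{holder}, we first arrange $\theta_a|_D>0$. Then we multiply the metric of $\OO_X(D)$ by $e^{C|s|^2}$ with $C$ large.
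Along $D$ the form $dd^c|s|^2$ is semi-positive with kernel $T_D$, so now $\theta_a>0$ near $D$.
In all cases we put $\rho=a\log|s|^2$, so that
\[
\theta+dd^c\rho=\theta_a+a[D].
\]
We write $p\colon N=\OO_X(D)|_D\to D$ and $\overline\theta=p^*(\theta|_D)$.
Theorem \ref{main} reduces to the following two local statements, in which (a) or (b) is assumed.

\begin{proposition}[Lower estimate]\label{lower}
There are a neighborhood $U$ of $D$ and a constant $C$ with the following property.
For every $t\in[0,a]$ and every $\theta_t|_D$-psh function $\varphi\le0$ there is a $\theta$-psh function $\Phi$ on $U$ such that
\[
\pi^*\varphi+t\log|s|^2-C\le\Phi\le C,
\]
and $\Phi|_D=\varphi$ if $t=0$.
\end{proposition}

\begin{proposition}[Upper estimate]\label{upper}
There is a $\overline\theta$-psh function $\Psi$ near the zero section of $N$ with the following property.
For every point $q$ close to $D$ there is $\xi\in N_{\pi(q)}$ with $|\xi|\le2|s(q)|$ and $V_\theta(q)\le\Psi(\xi)$.
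\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We globalize by the maximum construction of \cite{K1}.
Let $\psi$ be the $\theta$-psh function given by $(*)$, and take small neighborhoods $U'\Subset U''\Subset U$ of $D$.
After adding a constant, $\psi>C$ on $\overline{U''}\setminus U'$.
For $\Phi$ as in Proposition \ref{lower}, define
\begin{equation}\label{global}
\widetilde\Phi=\max\{\Phi,\psi\}\ \text{ on }U'',\qquad \widetilde\Phi=\psi\ \text{ on }X\setminus\overline{U'}.
\end{equation}
This function is $\theta$-psh on $X$, and $\widetilde\Phi|_D=\Phi|_D$. For $t=0$ we get the required extension.

The upper bound of $\widetilde\Phi$ does not depend on $t$ or $\varphi$. Taking $\varphi=v_t$ whenever $v_t\not\equiv-\infty$, we obtain the inequality $\ge$ in \eqref{formula}.
The inequality $\le$ follows from Propositions \ref{upper} and \ref{model}.
\end{proof}

\subsection{Two gluing lemmas}
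These lemmas involve only a neighborhood of $D$, and we shall use them both in $(X,\theta)$ and in $(N,\overline\theta)$.
For a small number $r\in(0,1)$ and $j\ge1$, put $\ep_j=2^{-j}$ and $U_j=\{|s|<r^j\}$.

\begin{lemma}\label{glue}
Let $u\colon U_1\setminus D\to[-\infty,0]$ be a function. For each $j\ge1$, let $f_j$ be a $\theta$-psh function on $U_j$ such that
\[
(1-\ep_j)u+\ep_j\rho-K\ep_j\le f_j\le(1-\ep_j)u+\ep_j\rho+K\ep_j\quad\text{on }U_j\setminus D.
\]
Then there is a $\theta$-psh function $\Phi$ on $U_1$ such that $u-C\le\Phi\le C$ on $U_1\setminus D$ and
\[
\Phi(x)=\limsup_{q\to x,\ q\notin D}u(q)\qquad(x\in D).
\]
The constant $C$ depends only on $K$, $r$ and $a$.
\end{lemma}

\begin{proof}
Put $\kappa=2a\log(1/r)$, $\delta_j=(2K+\kappa(j+2))\ep_j$ and $c_j=\sum_{i\ge j}\delta_i$. Note that $c_j\to0$.
On $U_{j+1}\setminus U_{j+2}$ we have $-\rho\le\kappa(j+2)$, and hence
\[
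f_{j+1}\le f_j+\ep_{j+1}(u-\rho)+2K\ep_j\le f_j+\delta_j .
\]
That is, $f_{j+1}+c_{j+1}\le f_j+c_j$ there. For $q\in U_1\setminus D$, define
\[
\Phi(q)=\max\{f_j(q)+c_j\mid q\in U_j\}.
\]
On the open set $\{r^{j+2}<|s|<r^j\}$ this equals $\max_{i\le j}(f_i+c_i)$.
So $\Phi$ is $\theta$-psh on $U_1\setminus D$.
Since $\Phi\le K+c_1$, it extends to a $\theta$-psh function on $U_1$, whose values on $D$ are its upper limits from $U_1\setminus D$.

On $U_j\setminus U_{j+1}$ we have $\Phi\ge f_j\ge u-\delta_j$.
This gives $\Phi\ge u-c_1$, and also $\Phi(x)\ge\limsup u$ for $x\in D$.
For the converse, fix $J$. The terms with $j<J$ tend to $-\infty$ at $D$, and the others are at most $(1-\ep_J)u+K\ep_J+c_J$.
Hence $\Phi(x)\le(1-\ep_J)\limsup u+K\ep_J+c_J$. Now let $J\to\infty$.
\end{proof}

\begin{lemma}\label{patch}
Assume $\theta_a>0$ near $D$. Let $\{W_\alpha\}$ be finitely many open sets covering $D$, and let $K,\gamma>0$.
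Let $u_\alpha\le K$ be $\theta$-psh functions on $W_\alpha$ such that $u_\alpha\le u_{\alpha'}+K|s|^\gamma$ on $W_\alpha\cap W_{\alpha'}$ for all $\alpha,\alpha'$.
Then there is a $\theta$-psh function $\Phi$ on a neighborhood $U$ of $D$ with
\[
u_\alpha-C\le\Phi\le C\ \text{ on }U\cap W_\alpha,\qquad \Phi=u_\alpha\ \text{ on }D\cap W_\alpha .
\]
Here $U$ and $C$ do not depend on the functions $u_\alpha$.
\end{lemma}

\begin{proof}
We may assume $u_\alpha\le0$. We apply Richberg's patching \cite{R} on each $U_j$.
Choose $\chi_\alpha\in C_c^\infty(W_\alpha)$ with $0\le\chi_\alpha\le1$ and $\max_\alpha\chi_\alpha=1$ near $D$.
Choose $c\in(0,1]$ with $\theta_a+c\,dd^c\chi_\alpha\ge0$ near $D$.
Take $r$ so small that these two properties hold on $U_1$, and that $K|s|^\gamma\le c\ep_j$ on $U_j$ for all $j$. On $U_j$ put
\[
f_j(q)=\max\bigl\{(1-\ep_j)u_\alpha(q)+\ep_j\rho(q)+c\ep_j\chi_\alpha(q)\bigm| q\in W_\alpha\bigr\}.
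\]
Each term is $\theta$-psh.
At a point where $\chi_\alpha=0$, the term of index $\alpha$ is at most a term with $\chi_{\alpha'}=1$.
So $f_j$ is locally the maximum of a fixed finite family of $\theta$-psh functions.

Apply Lemma \ref{glue} with $u=\max_\alpha u_\alpha$.
On $W_\alpha$ we have $u_\alpha\le u\le u_\alpha+K|s|^\gamma$. Since $u_\alpha$ is quasi-psh, the upper limit of $u$ from outside $D$ at $x\in D\cap W_\alpha$ is $u_\alpha(x)$.
\end{proof}

In what follows, covers of $D$ consist of finitely many charts, each relatively compact in a larger chart. All the $O$-terms are then uniform.

\subsection{Proof of Proposition \ref{lower}}
Put $u=\pi^*\varphi+t\log|s|^2$.

\emph{Case} (a). Put $\beta=\theta_a$ and $\beta_0=\pi^*(\beta|_D)$. Our normalization gives
\begin{equation}\label{rel}
\theta=\overline\theta+(\beta-\beta_0),\qquad \overline\theta+dd^c\rho\ge\beta_0 ,
\end{equation}
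and $u$ is $\overline\theta$-psh.
Let $g_j$ be the function of Lemma \ref{poisson} for $\ep=\ep_j$ and $\nu=1$. If $r=1/6$, it is defined on $U_j$.
For $f_j=(1-\ep_j)u+\ep_j\rho+g_j$ we get
\[
\theta+dd^cf_j\ge(\beta-\beta_0)+\ep_j\beta_0+dd^cg_j\ge0 .
\]
Lemma \ref{glue} now yields $\Phi$.

\emph{Case} (b). Cover $D$ by product charts $W_\alpha$ in which $\pi$ is the first projection.
Let $b_{\alpha,t}$ be a potential of $\theta_t$ on $W_\alpha$ which is affine in $t$, and put
\[
u_\alpha=u+\pi^*(b_{\alpha,t}|_D)-b_{\alpha,t}.
\]
Then $\theta+dd^cu_\alpha=\pi^*(\theta_t|_D+dd^c\varphi)+t[D]\ge0$. Also $u_\alpha=u+O(|s|)$, uniformly in $t$ and $\varphi$.
Lemma \ref{patch} yields $\Phi$. \qed

\subsection{Proof of Proposition \ref{upper}}
\emph{Case} (a). Let $g_j$ be the function of Lemma \ref{poisson} for $\ep=\ep_j$ and $\nu=-(1-\ep_j)$. Put $f_j=(1-\ep_j)V_\theta+\ep_j\rho+g_j$. By \eqref{rel},
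\[
\overline\theta+dd^cf_j\ge-(1-\ep_j)(\beta-\beta_0)+\ep_j\beta_0+dd^cg_j\ge0 .
\]
Lemma \ref{glue} gives a $\overline\theta$-psh function which, after adding a constant, dominates $V_\theta$.

\emph{Case} (b). The function $u=\max\{V_\theta,\rho\}$ is $\theta$-psh and non-positive near $D$.
Take charts $(x,w_\alpha)$ with $\pi(x,w_\alpha)=x$ and $D=\{w_\alpha=0\}$.
Let $b_\alpha$ be a potential of $\theta$, and let $\xi_\alpha$ be the fiber coordinate of $N$ induced by $w_\alpha$. Put
\[
\Psi_\alpha(x,\xi)=\max_{|\zeta|\le1}(u+b_\alpha)(x,\zeta\xi_\alpha)-b_\alpha(x,0).
\]
This function is $\overline\theta$-psh. It differs by $O(|\xi|)$ from the maximum of $u$ on the disc $\{|w_\alpha|\le|\xi_\alpha|\}\subset\pi^{-1}(x)$.

As a function of $\tau=\log|\xi_\alpha|^2$ on some half-line $\tau\le\tau_0$, the function $\Psi_\alpha$ is convex and non-decreasing, and it lies between $a\tau-C$ and $C$.
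Its slope is therefore uniformly bounded for $\tau\le\tau_0-1$.
On an overlap we have $\xi_{\alpha'}=h(x)\xi_\alpha$ and $w_{\alpha'}=h(x)w_\alpha(1+O(w_\alpha))$ with the same function $h$.
So the disc $\{|w_\alpha|\le|\xi_\alpha|\}$ is contained in $\{|w_{\alpha'}|\le(1+C|\xi|)|\xi_{\alpha'}|\}$, and for small $\xi$
\[
\Psi_\alpha(x,\xi)\le\Psi_{\alpha'}\bigl(x,(1+C|\xi|)\xi\bigr)+C|\xi|\le\Psi_{\alpha'}(x,\xi)+C'|\xi| .
\]
Since $\theta_a|_D>0$, the normalization made in case (b) is also possible for $(N,\overline\theta)$.
Lemma \ref{patch} then gives a $\overline\theta$-psh function $\Psi\ge\Psi_\alpha-C$.
For $q=(x,w_\alpha)$, take $\xi$ with $\xi_\alpha=w_\alpha$. Then $|\xi|\le2|s(q)|$ and $V_\theta(q)\le\Psi_\alpha(x,\xi)+C$. It remains to add a constant to $\Psi$. \qed

\subsection{Proof of Theorem \ref{holder}}
Let $\varphi$ be $\theta|_D$-psh, with $e^\varphi$ H\"older continuous of exponent $\gamma\in(0,1]$. Fix $0<\delta<\min\{a,\gamma/2\}$.
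The class of $\theta_\delta|_D$ is the sum of a nef class and a K\"ahler class, so it is K\"ahler.
Extending a potential and adding a multiple of $|s|^2$, we find a smooth function $h$ with $\theta_\delta+dd^ch>0$ near $D$.
Thus $h+\delta\log|s|^2$ is $\theta$-psh near $D$.

Cover $D$ by small product charts $W_\alpha$, with projections $\pi_\alpha$ onto $D\cap W_\alpha$ and potentials $b_\alpha$ of $\theta$. The functions
\[
\varphi_\alpha=\pi_\alpha^*(\varphi+b_\alpha|_D)-b_\alpha,\qquad
u_\alpha=\max\{\varphi_\alpha,\ h+\delta\log|s|^2\}
\]
are $\theta$-psh, and $u_\alpha=\varphi$ on $D\cap W_\alpha$.
Any two of the projections differ by $O(|s|)$. Hence
\[
|e^{u_\alpha}-e^{u_{\alpha'}}|\le|e^{\varphi_\alpha}-e^{\varphi_{\alpha'}}|=O(|s|^\gamma).
\]
Since $e^{u_\alpha}\ge e^h|s|^{2\delta}$, it follows that $u_\alpha=u_{\alpha'}+O(|s|^{\gamma-2\delta})$.
Lemma \ref{patch} and \eqref{global} give the extension.
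It is at least $\varphi_\alpha-C$ near $D\cap W_\alpha$, so it is bounded near $D$ when $\varphi$ is smooth. \qed

\medskip
Blowing up, we obtain a statement in arbitrary codimension.

\begin{corollary}\label{codim}
Let $X$ be a smooth projective variety. Suppose that the stable base locus $Y$ of $L$ is a connected submanifold of positive codimension with a holomorphic tubular neighborhood, and that $L|_Y\otimes N_{Y/X}^*$ is ample.
Then every psh metric of $L|_Y$ is the restriction of a psh metric of $L$, and \eqref{formula} holds with $a=1$ on the blow-up of $X$ along $Y$.
\end{corollary}

\begin{proof}
Let $\mu$ be the blow-up and $D$ its exceptional divisor.
The blow-up of $N_{Y/X}$ along the zero section is the total space of the tautological line bundle, so $D$ has a tubular neighborhood.
Moreover $\mu^*L$ satisfies $(*)$, and $(\mu^*L-D)|_D$ is ample.
Apply Theorem \ref{main}, and recall that every psh metric of $\mu^*L$ is the pull-back of a psh metric of $L$.
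\end{proof}

\section{Some examples}

In both examples $D$ contains a rational curve whose normal bundle in $X$ is balanced, with summands less negative than its normal bundle in $D$.
A negative curve which does not deform with the surface is also the source of the example in \cite{Q}.

\subsection{A Hirzebruch surface}
Here we prove Theorem \ref{counter} (1).
Let $P$ be the $\PP^2$-bundle over $\PP^1$ obtained as the quotient of
$\{(x,y,z)\in\mathbb C^2\times\mathbb C^2\times\mathbb C\mid x\ne0,\ (y,z)\ne0\}$ by
\[
(x,y,z)\sim(\lambda x,\lambda^{-2}\mu y,\mu z)\qquad(\lambda,\mu\in\mathbb C^*).
\]
Let $F$ be a fiber, $H=\{z=0\}$ and $C=\{y=0\}$. The system $|H|$ is free, and $H\cdot C=0$.
The surface $D_0=\{x_0y_1=x_1y_0\}\sim H-F$ is the Hirzebruch surface $\mathbb F_3$ with negative section $C$.
On it, $H\sim C+3F$ and $K_{D_0}\sim-2H+F$.

Let $X$ be the blow-up of $P$ along a general curve of the system $|2H|$ on $D_0$. This curve is smooth and disjoint from $C$.
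Let $D\cong D_0$ be the strict transform of $D_0$, and put $L=D+2H$.
Then $L-D$ is semi-positive. On $D$ we have
\[
-D|_D\sim H+F,\qquad -K_D-D|_D\sim3H,\qquad 3L|_D\sim C+2H .
\]
The first class is ample, and the second is nef and big.
The third relation shows that $L|_D$ is big, and that it has a psh metric with weights $\frac13\log|y|^2+O(1)$ near $C$. Here we normalize $|x|=1$ and $z=1$.

Near $C$ we have $X=P$ and $L\cong-F$.
So a psh metric of $L$ gives a psh function $\phi(x,y)$ on $\{x\ne0,\ |x|^2|y|<2c\}$, for some $c>0$, such that
\[
\phi(x,y)=\phi(\lambda x,\lambda^{-2}y)+\log|\lambda|^2 .
\]
It extends as a psh function across $\{x=0\}$, which has codimension two.
Hence it is bounded above on the compact set $\{|x|^2\le c,\ |y|=1\}$.
Taking $\lambda=|y|^{1/2}$, we get $\phi\le\frac12\log|y|^2+O(1)$ for $|x|=1$ and $|y|\le c$.
As $\frac12>\frac13$, the metric $h_{\min}|_D$ does not have minimal singularities. \qed

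\subsection{A Hilbert modular surface}
Here we prove Theorem \ref{counter} (2). For the facts on Hilbert modular surfaces which we now recall, see \cite{H} or \cite[Chapters I and II]{vdG}.

Put $\Lambda=(5+\sqrt{21})/2$, and note that $\Lambda>4$.
The field $\mathbb Q(\sqrt{21})$ has class number one, ring of integers $\mathbb Z[\Lambda]$, and units $\pm\Lambda^j$.
The group $G=SL_2(\mathbb Z[\Lambda])$ acts on the product $\mathbb H^2$ of two upper half-planes. We write $y_i=\operatorname{Im}z_i$.
The quotient has a single cusp. For large $c$, a punctured neighborhood of the cusp is the quotient of $\{y_1y_2>c\}$ by the translations from $\mathbb Z[\Lambda]$ and by $(z_1,z_2)\mapsto(\Lambda^2z_1,\Lambda^{-2}z_2)$.

Let $S$ be the smooth projective surface obtained by resolving the cusp and the quotient singularities.
With $A_j=(\Lambda^j,\Lambda^{-j})$, the resolution of the cusp has charts $(\zeta_j,\zeta_j')$ given by
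\[
2\pi\sqrt{-1}\,(z_1,z_2)=A_j\log\zeta_j+A_{j+1}\log\zeta_j' .
\]
Since $A_{j-1}+A_{j+1}=5A_j$, the exceptional curve $\Gamma=C_0\cup C_1$ consists of two smooth rational curves $C_j=\{\zeta_j=0\}$ with $(C_j^2)=-5$. They meet transversally at two points.
Every point near $\Gamma$ lies in $\{|\zeta_j|\le1,\ |\zeta_j'|\le1\}$ for $j=0$ or $1$. There $y_1$ and $y_2$ are both comparable to $|\log d|$, where $d$ is the distance to $\Gamma$.

For a sufficiently divisible integer $k>0$, the modular forms of weight $(k,0)$ define a line bundle on $G\backslash\mathbb H^2$.
The stabilizer of the cusp has constant factors of automorphy. So we get a line bundle $M$ on $S$ which is flat near $\Gamma$, and whose monodromy around the cycle $\Gamma$ is $\Lambda^{\pm k}$.
The Petersson metric has the psh weight $\phi_P=-k\log y_1$. (It is a power of the leafwise Poincar\'e metric of a Hilbert modular foliation, cf.\ \cite{B}.)
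In local frames near $\Gamma$,
\begin{equation}\label{pet}
\phi_P=-k\log|\log d|+O(1).
\end{equation}
Thus $\phi_P$ defines a psh metric of $M$, which is finite and continuous on $S\setminus\Gamma$. Since also $M\cdot C_j=0$, the bundle $M$ is nef.

By a \emph{cover} of $S$ we mean a morphism $g\colon D\to S$ from a smooth irreducible projective surface, together with an open set $W\subset D$ which $g$ maps biholomorphically onto a neighborhood of $\Gamma$. We identify $W$ with its image.
The example rests on three statements.

\begin{lemma}\label{rigid}
For a cover $g\colon D\to S$, there is no psh metric $e^{-\phi}$ of $g^*M$ such that $\phi-\phi_P\to-\infty$ as $d\to0$ in $W\setminus\Gamma$.
\end{lemma}

\begin{proposition}\label{threefold}
There are a cover $g\colon D\to S$, a smooth projective threefold $X\supset D$, and a line bundle $L$ on $X$, such that $L-D$ and $-D|_D$ are ample, $L|_D\cong g^*M$, and $N_{C_j/X}\cong\OO(-3)^{\oplus2}$ for $j=0,1$.
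\end{proposition}

\begin{lemma}\label{loglog}
In the situation of Proposition \ref{threefold}, the local weights of any psh metric of $L$ satisfy
\[
\phi\le-k\,\frac{\log\Lambda}{\log4}\,\log|\log d|+O(1)\quad\text{near }\Gamma .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{counter} {\rm(2)}]
Take $X$, $D$ and $L$ from Proposition \ref{threefold}.
If $h_{\min}|_D\not\equiv\infty$, it is a psh metric $e^{-\phi}$ of $g^*M$.
Since $\Lambda>4$, Lemma \ref{loglog} and \eqref{pet} give $\phi-\phi_P\to-\infty$ as $d\to0$. This contradicts Lemma \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
First let $e^{-\psi}$ be a psh metric of $M$ on $S$.
Then $u=\psi-\phi_P$ defines a $G$-invariant upper semi-continuous function on $\mathbb H^2$, which is subharmonic in $z_2$.

We claim that $u$ is bounded above.
By \eqref{pet}, $u\le C+\frac k2\log(y_1y_2)$ on $\{y_1y_2\ge c\}$.
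Fix $z_1$ and $\ep>0$. On the half-plane $\{y_2\ge c/y_1\}$ the function $u-\ep y_2$ is subharmonic and bounded above, and on the boundary it is at most $C+\frac k2\log c$.
By the maximum principle, and letting $\ep\to0$, we get $u\le C+\frac k2\log c$ on $\{y_1y_2\ge c\}$.
The rest of $G\backslash\mathbb H^2$ is relatively compact, so the claim follows.

Next, $u$ cannot tend to $-\infty$ at the cusp.
Otherwise it would attain a finite maximum at some point $(z_1,z_2)$. It would then be constant on $\{z_1\}\times\mathbb H$, although $y_1y_2$ is unbounded there.

Now let $\phi$ be as in the statement.
Over the Zariski open set where $g$ is a finite unramified covering, take the maximum and the mean of $\phi$ on the fibers of $g$.
Both are locally bounded above on $S$, so they extend to psh metrics of $M$.
The claim, applied to the maximum, shows that $\phi-g^*\phi_P$ is bounded above on all sheets.
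On the sheet $W$ it tends to $-\infty$. Hence the mean minus $\phi_P$ tends to $-\infty$ at the cusp, which we have just excluded.
\end{proof}

In the next proof we apply the maximum principle repeatedly around $\Gamma$.
The effect of non-unitary monodromy along a cycle of rational curves on psh metrics was studied, for topologically trivial normal bundle, in \cite{K2}.

\begin{proof}[Proof of Lemma \ref{loglog}]
By Grauert \cite[\S4, Satz 7 and its corollary]{G}, a compact smooth hypersurface $E$ with negative normal bundle $N_E$ has a holomorphic tubular neighborhood if
$H^1(E,N_E^{-m})=H^1(E,T_E\otimes N_E^{-m})=0$ for all $m\ge1$.
This applies to the exceptional divisor $\PP^1\times\PP^1$ of the blow-up along $C_j$.
Blowing down, we identify a neighborhood of $C_j$ with a neighborhood of the zero section of $\OO(-3)^{\oplus2}$.

We have $H^1(C_j,S^mN^*_{C_j/X})=0$ for all $m\ge0$. So the first higher direct image of $\OO_X$ under the contraction of $C_j$ vanishes.
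As $L\cdot C_j=0$, the exponential sequence shows that $L$ is trivial near $C_j$.
Let $\phi_j$ be the weight of the given metric in such a trivialization.
The trivializing section restricts to a flat frame of $M$ on $C_j$, and $\phi_0-\phi_1$ is pluriharmonic near the two nodes of $\Gamma$.
We can therefore label the nodes $p_0,p_1$ so that the numbers $b_j=(\phi_j-\phi_{1-j})(p_j)$ satisfy
\[
b_0+b_1=-2k\log\Lambda .
\]

Let $m_j(r)$ be the supremum of $\phi_j$ on the set of points at distance at most $r$ from $C_j$.
Use the charts $(w,\xi)$ and $(1/w,w^3\xi)$ of $\OO(-3)^{\oplus2}$, with $p_j$ at $w=\infty$.
A point of this set satisfies $|\xi|\max\{1,|w|^3\}=O(r)$.
If $|w|\ge r^{-1/4}$, the point is within $O(r^{1/4})$ of $p_j$.
Otherwise it lies on the holomorphic disc $\{(w',\xi)\mid|w'|\le r^{-1/4}\}$.
This disc is within $O(r^{1/4})$ of $C_j$, and its boundary is within $O(r^{1/4})$ of $p_j$.
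Since $p_j\in C_{1-j}$, the maximum principle gives
\[
m_j(r)\le m_{1-j}(Kr^{1/4})+b_j+Kr^{1/4}
\]
for some $K\ge1$ and all small $r$. Using this twice and enlarging $K$, we get
\[
m_j(r)\le m_j(Kr^{1/16})-2k\log\Lambda+Kr^{1/16}.
\]
Put $r_0=r$ and $r_{n+1}=Kr_n^{1/16}$. Then $\log(K^{16/15}/r_n)=16^{-n}\log(K^{16/15}/r)$.
So $r_n$ stays below a fixed small constant for $\log|\log r|/\log16+O(1)$ steps, and the sum of these $r_n$ is bounded independently of $r$.
Adding up the inequalities, we obtain
\[
m_j(r)\le-\frac{2k\log\Lambda}{\log16}\log|\log r|+O(1).\qedhere
\]
\end{proof}

To construct $X$ we pass to \'etale neighborhoods, by means of the following lemma.

\begin{lemma}\label{etale}
Let $X$ be a smooth projective variety, and let $Y\subsetneq X$ be a connected reduced local complete intersection of positive dimension with ample conormal bundle. Then there are
\begin{itemize}
\item a smooth complete variety $X'$, and an \'etale morphism $e$ from a Zariski open subset of $X'$ to $X$ which identifies $e^{-1}(Y)$ with $Y$;
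\item a morphism $q\colon X'\to V$ onto a projective variety, which contracts $Y$ to a point and is an isomorphism elsewhere.
\end{itemize}
If $T\subset X$ is a subvariety and $T_1\supsetneq Y$ is an irreducible component of the analytic germ of $T$ along $Y$, we can arrange that $T_1$ is the germ of a subvariety of $X'$.
\end{lemma}

\begin{proof}
By Grauert's criterion \cite[\S3, Satz 8]{G}, $Y$ can be contracted to a point $o$ of a normal compact complex space $\overline X$.
This space is Moishezon. The categories of Moishezon spaces and of proper algebraic spaces over $\mathbb C$ are equivalent \cite[Theorem 7.3]{A}, so $X\to\overline X$ is a morphism of algebraic spaces.
Choose an \'etale morphism $V_0\to\overline X$ from an affine variety with exactly one point $v$ over $o$.

The analytic branches at $o$ of the image of $T$ correspond to the points over $o$ of its normalization.
After an \'etale base change, a finite morphism splits according to the points of a given fiber.
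So we can choose $V_0$ such that these branches are algebraic.

Let $V$ be a projective completion of $V_0$ which is smooth outside $v$.
Then $X'$ is obtained by gluing $X\times_{\overline X}V_0$ and $V\setminus\{v\}$ along $V_0\setminus\{v\}$.
\end{proof}

A line bundle on $X'$ which is ample on $Y$ is $q$-ample. It becomes ample after adding the pull-back of a sufficiently ample divisor on $V$.

\begin{proof}[Proof of Proposition \ref{threefold}]
(1) We first produce the required normal bundles.
For $j=0,1$, the map $\mathbb H\ni z\mapsto zA_j$ is equivariant for the embedding
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\mapsto
\left(\begin{smallmatrix}\alpha&\Lambda^j\beta\\ \Lambda^{-j}\gamma&\delta\end{smallmatrix}\right)$
of $SL_2(\mathbb Z)$ into $G$.
Near the cusp it is given by $(\zeta_j,\zeta_j')=(e^{2\pi\sqrt{-1}z},1)$.
It therefore induces a map $\PP^1\to S$ which meets $\Gamma$ only once, transversally, at a point of $C_j\setminus C_{1-j}$.
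The sum $R$ of these two curves satisfies $R\cdot C_0=R\cdot C_1=1$.

Let $H$ be a sufficiently ample divisor on $S$, and let $f\colon S\to\PP^3$ be defined by four general sections of $H$.
Failing to embed a given subscheme of length two is a condition of codimension three on these sections.
Hence $f$ is injective on $\Gamma$ and immersive at its points, and $f^{-1}(f(\Gamma))\setminus\Gamma$ is finite.
In particular, $f$ embeds a neighborhood $W$ of $\Gamma$ and is birational onto its image.

Take general curves $B_1\in|2H+2R+M|$ and $B_2\in|2H+2R|$, and put $B=B_1+B_2$.
By Serre vanishing, both systems cut out complete linear systems on $C_j$.
So $B\cap C_j$ consists of $4n_j+4$ general points, where $n_j=H\cdot C_j$.
Near $f(\Gamma)$, the curve $f(B)$ is smooth, lies in $f(W)$, and is transversal to $f(\Gamma)$ there.
Let $X_1$ be obtained from $\PP^3$ by blowing up $f(B)$ and resolving the singularities, none of which lies over $f(\Gamma)$.
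After shrinking, $W$ lifts isomorphically to $X_1$. The exceptional divisors $E_1,E_2$ over $f(B_1),f(B_2)$ cut out $B_1,B_2$ on $W$.

Write $C=C_j$ and $n=n_j$. The inclusions $C\subset W\subset\PP^3$ give an exact sequence
\[
0\to\OO(-5)\to N_{C/\PP^3}\to\OO(4n+3)\to0 .
\]
The bundle $N_{C/X_1}$ is the subsheaf of $N_{C/\PP^3}$ of sections whose image in $\OO(4n+3)$ vanishes on $B\cap C$.
Thus $\deg N_{W/X_1}|_C=-1$ and $\deg N_{C/X_1}=-6$.
Since $N_{C/\PP^3}$ is globally generated, $H^0(N_{C/\PP^3}(2))$ has dimension $4n+4$.
This space injects into $H^0(\OO(4n+5))$, so none of its non-zero elements has image vanishing at $4n+4$ general points.
Hence $H^0(N_{C/X_1}(2))=0$, which forces $N_{C/X_1}\cong\OO(-3)^{\oplus2}$.
The remaining steps do not change a small analytic neighborhood of $\Gamma$.

(2) Next we make $W$ algebraic.
The conormal bundle of $\Gamma$ in $X_1$ is an extension of $\OO_W(-\Gamma)|_\Gamma$ by $N^*_{W/X_1}|_\Gamma$.
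These have degrees $3$ and $1$ on each component of $\Gamma$, so the conormal bundle is ample.
Apply Lemma \ref{etale} with $Y=\Gamma$, with $T$ the strict transform of $f(S)$, and with $T_1=W$.
We get $q\colon X_2\to V$ and an irreducible surface $D\subset X_2$ whose germ along $\Gamma$ is $W$.

The rational map $g\colon D\dashrightarrow T\dashrightarrow S$ is the identity near $\Gamma$.
By blowing up $V$ and $X_2$ away from $\Gamma$, we may assume that $D$ is smooth and that $g$ is a morphism. Then $g$ is a cover.
Since $D\cdot C_j=-1$, the divisor $-D$ is $q$-ample, and $X_2$ is projective.

(3) We now adjust the normal bundle of $D$ and extend $g^*M$.
Let $F$ be the closure in $X_2$ of $e^*(E_1-E_2)$.
The divisor $\Delta=F|_D-g^*(B_1-B_2)$ has support disjoint from $\Gamma$, so it is the pull-back of a Cartier divisor on $q(D)$.
Let $Q$ be the pull-back of a divisor on $V$ so ample that $Q-D$ is ample, and that $Q|_D+\Delta$ and $Q|_D$ are free.
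General members $Z_1$ and $Z_2$ of these two free systems are smooth and disjoint from $\Gamma$.

Blow up $Z_1$, and then the copy of $Z_2$ in the strict transform of $D$.
This gives a projective threefold $X_3$, in which the strict transform of $D$ is isomorphic to $D$. We denote it again by $D$.
Its conormal bundle is $(Q-D)|_D+(Q|_D+\Delta)$, with the classes computed in $X_2$, and is therefore ample.
Let $E_1',E_2'$ be the total transforms of the two exceptional divisors, and put $L_3=F-E_1'+E_2'$. Then
\[
L_3|_D\sim F|_D-Z_1+Z_2\sim F|_D-\Delta\sim g^*M .
\]

(4) Finally apply Lemma \ref{etale} to $D\subset X_3$, and call the result $X$.
As $X$ is smooth, $e^*L_3$ extends to a line bundle $L$ on $X$.
The restriction $(L-D)|_D=g^*M-D|_D$ is the sum of a nef and an ample line bundle.
So $L-D$ becomes ample after we add to $L$ the pull-back of a sufficiently ample divisor from the contraction of $D$.
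This does not change $L|_D$, and it shows that $X$ is projective.
\end{proof}

\end{document}
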